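\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newenvironment{pf}{\begin{IEEEproof}}{\end{IEEEproof}}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\LL}{{\mathbf{L}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\OO}{{\mathcal{O}}}

\begin{document}

\title{On the Densest MIMO Lattices with a Nonvanishing Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discriminant bound of Hollanti, Lahtonen, Ranto, and Vehkalahti limits the density of orders in division algebras. We study its validity for arbitrary lattices of complex $n\times n$ matrices. Every full lattice with a nonvanishing determinant is shown to come either from a division algebra or from the hermitian elements of a division algebra with an involution. For every $n\ge2$ we derive a discriminant bound for all lattices whose determinants are integers of an imaginary quadratic field. It agrees with the known bound over $\Q(i)$ and $\Q(\sqrt{-3})$, whereas over $\Q(\sqrt{-11})$ hermitian lattices are denser than all orders. For $n\ge100$ we remove every hypothesis: the smallest measure of a lattice with minimum determinant one is exactly $7^{n^2/2}/2^n$.
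\end{abstract}

\section{Overview}

A fully multiplexing space-time block code for $n\ge2$ transmit antennas is carved out of a lattice $\LL$ of rank $2n^2$ in the space $\M_n(\C)$ of complex matrices. All our lattices have this rank. We write $m(\LL)$ for the measure of a fundamental parallelotope and
\[\mu(\LL)=\inf_{0\ne X\in\LL}\det(XX^H)\]
for the {\it minimum determinant}. The lattice has the {\it nonvanishing determinant} (NVD) property if $\mu(\LL)>0$. The ratio $m(\LL)/\mu(\LL)^n$ does not change when $\LL$ is multiplied by an invertible matrix. The smaller it is, the more codewords are available at a given energy and coding gain.

Let $F$ be an imaginary quadratic field of discriminant $-d$, and let $P_1,P_2$ be two prime ideals of smallest norm. The Main Theorem of \cite{HLRV} states that the smallest discriminant of a central division algebra of index $n$ over $F$ is $(P_1P_2)^{n(n-1)}$. Hence every order $\Lambda$ in such an algebra has $\mu(\Lambda)=1$ and
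\begin{equation}\label{old}
m(\Lambda)\ge(\sqrt d/2)^{n^2}\Nm(P_1P_2)^{n(n-1)/2},
\end{equation}
where $\Nm$ is the absolute norm. That paper ends by asking whether a lattice of some other origin can break its bound.

Later work has let the center vary and has treated multiblock codes \cite{V,LSV}, but within the class of orders. For arbitrary lattices there are estimates from sphere packing \cite{LV}. To our knowledge the optimal density has not been determined for any $n\ge2$. See also the introduction of \cite{LSV}.

We first describe all NVD lattices. Besides division algebras there is exactly one other source, the hermitian elements of a division algebra with an involution of the second kind.

We then prove, for every $n\ge2$, a bound like \eqref{old} for all lattices whose determinants lie in $\OO_F$. No ring or module structure is assumed. The number $\Nm(P_1P_2)$ must be replaced by a constant $\kappa_F$ that also takes the second source into account, and the new bound is attained whenever the class number of $F$ is odd. For $F=\Q(i)$ and $F=\Q(\sqrt{-3})$ the constant does not change. For $F=\Q(\sqrt{-11})$ it drops from $9$ to at most $3\sqrt5$, so \eqref{old} can be broken.

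Our Main Theorem has no arithmetic hypothesis. It states that for $n\ge100$
\[\min_{\LL}\ \frac{m(\LL)}{\mu(\LL)^n}=\frac{7^{n^2/2}}{2^n},\]
where $\LL$ runs over all NVD lattices in $\M_n(\C)$. The lattices that attain this value include maximal orders over $\Q(\sqrt{-7})$, which are known from \cite{HLRV,V}. The new part is the lower bound. For $2\le n<100$ we do not settle the unrestricted problem, and our bound is proved only for integral determinants.

The description of NVD lattices follows the method by which Margulis \cite{Mar} and Borel and Prasad \cite{BP} treated the Oppenheim conjecture. Its closest relative is the recent dichotomy of Kim and Oh \cite{KO} for real matrices. The rational forms of the determinant were classified by Waterhouse \cite{Wa}. For the density bounds we use the local functional equations of \cite{GJ,KS}. Their role is to transfer the question to the dual lattice, as in the linear programming bounds of coding theory.

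The paper is organized as follows. Section~\ref{structure} describes the NVD lattices and reduces the study of their determinants to a local problem. Section~\ref{local} develops the local tools. The discriminant bound is derived in Section~\ref{DB}, and the Main Theorem is proved in Section~\ref{densest}. Section~\ref{conclusion} lists what remains open.

\section{NVD lattices, division algebras, and involutions}
\label{structure}

We refer to \cite{R} for orders and Hasse invariants and to \cite{KMRT} for involutions. The reduced norm and trace are denoted by $nr$ and $tr$.

\begin{definition}
A {\it norm space} of degree $n$ over an imaginary quadratic field $F$ is a space $V$ of one of the following types.

{\it Type I.} $V$ is a central division algebra of index $n$ over $F$.

{\it Type II.} $V=\{x\in\B\mid\tau(x)=x\}$. Here $\B$ is a central division algebra of index $n$ over a quadratic extension $E$ of $F$, and $\tau$ is an involution of $\B$ that induces the nontrivial $F$-automorphism of $E$.
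\end{definition}

In both cases $V$ has dimension $n^2$ over $F$, and $nr(x)$ and $tr(xy)$ lie in $F$ for $x,y\in V$. We may identify $V\otimes_F\C$ with $\M_n(\C)$ so that $nr$ becomes the determinant. On a lattice in $V$ the values of $nr$ have bounded denominators and vanish only at $0$, so the lattice has the NVD property.

The converse also holds. We may assume that the lattice contains the identity matrix, since we can multiply it by the inverse of one of its elements.

\begin{thm}\label{rigid}
Let $\LL\subset\M_n(\C)$ be an NVD lattice containing the identity matrix. Then $V=\Q\LL$ is a norm space over some imaginary quadratic field $F\subset\C$, with $nr=\det$.
\end{thm}

\begin{pf}
Put $W=\M_n(\C)$. Let $H\subset SL_{2n^2}(\R)$ be the group of maps $X\mapsto AXB$ with $A,B\in SL_n(\C)$, and let $\Gamma$ be the stabilizer of $\LL$ in $SL_{2n^2}(\R)$. The group $H$ is generated by unipotent one-parameter subgroups. By Ratner's theorem \cite{Ra}, the closure of the orbit $H\LL$ in the space of lattices is the orbit of a closed connected group $S\supseteq H$, and $S\cap\Gamma$ is a lattice in $S$. Passing to limits gives
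\begin{equation}\label{orbit}
|\det(sX)|^2\ge\mu(\LL)\qquad(s\in S,\ 0\ne X\in\LL).
\end{equation}

We claim that $S\subseteq U(1)H$. Let $\mathfrak s$ and $\mathfrak h$ be the Lie algebras. As a real $H$-module,
\[\mathrm{End}_\R(W)=\C\oplus\mathfrak h\oplus\mathfrak m\oplus\mathfrak a,\]
where $\mathfrak m=\mathfrak{sl}_n(\C)\otimes_\C\mathfrak{sl}_n(\C)$ and $\mathfrak a$ consists of the antilinear maps. No two of these summands have a common constituent, so $\mathfrak s$ splits accordingly. The module $\mathfrak m$ is irreducible. The complexification of $\mathfrak a$ is $(W\otimes\overline W^*)\oplus(\overline W\otimes W^*)$, so $\mathfrak a$ is irreducible when $n\ge3$. If $\mathfrak s$ contains $\mathfrak m$ or $\mathfrak a$, then it contains $\mathfrak{sl}_\C(W)$; in the second case take brackets. Then $S$ is transitive on $W\setminus\{0\}$, which contradicts \eqref{orbit}.

For $n=2$ we must also consider the proper submodules of $\mathfrak a$. For $|u|=1$ the form $Q_u=\Re(u\det)$ has signature $(4,4)$, and $\mathfrak{so}(Q_u)=\mathfrak h\oplus\mathfrak a_u$ with an absolutely irreducible $\mathfrak a_u\subset\mathfrak a$ of dimension $16$. Thus $\mathfrak a=\mathfrak a_1\oplus i\mathfrak a_1$, and its irreducible submodules are the modules $\bar u\mathfrak a_1=\mathfrak a_u$. Suppose that $\mathfrak s\supseteq\mathfrak a_u$. Then the $S$-orbit of $X\ne0$ contains all nonzero $Y$ with $Q_u(Y)=Q_u(X)$, and one of these has $|\det Y|=|Q_u(X)|$. By \eqref{orbit}, $|Q_u|$ is bounded away from zero on $\LL\setminus\{0\}$. This is impossible for an indefinite form in eight variables, by Meyer's theorem if the form is proportional to a rational one and by Margulis' theorem \cite{Mar} otherwise. The claim follows.

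The image of $S\cap\Gamma$ in $PGL_n(\C)^2$ is a lattice, so it is Zariski dense over $\R$ by Borel's density theorem. Hence the commutator subgroup $\Gamma'$ of $S\cap\Gamma$ is Zariski dense in $H$. Its commutant in $\mathrm{End}_\R(W)$ is therefore $\C$. This commutant is defined by rational linear equations, so its rational points form an imaginary quadratic field $F$, and $V\otimes_F\C=W$. In the same way, the $\Gamma'$-invariant complex forms of degree $n$ are the multiples of $\det$, and they form a line defined over $F$. Since $\det(1)=1$, the determinant is defined over $F$ on $V$.

Expanding $\det(1+tx)$ shows that $tr(x^2)$ and $tr(x^3)$ lie in $F$ for $x\in V$. By polarization so do $tr(xy)$ and $tr((xy+yx)z)$ for $x,y,z\in V$. As the trace form is nondegenerate, $xy+yx\in V$. So $V$ is an $F$-form of the Jordan algebra of $n\times n$ matrices, whose automorphisms are the automorphisms and anti-automorphisms of the matrix algebra. By Galois descent (\cite{Wa}, \cite[\S29]{KMRT}), $V$ is either a central simple $F$-algebra or the space of hermitian elements of a central simple algebra $\B$ with an involution of the second kind.

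Finally, $V$ has no nonzero singular element. In the first case it is thus a division algebra. In the second case $\B$ is one, for otherwise diagonalizing the hermitian form that defines $\tau$ would give a nontrivial idempotent in $V$.
\end{pf}

For a rational prime $p$ we write $\LL_p=\LL\otimes\Z_p$, where $\Z_p$ is the ring of $p$-adic integers. The next result is a standard consequence of strong approximation (compare \cite{BR}).

\begin{proposition}\label{hasse}
Let $\LL$ be a lattice in a norm space $V$, and let $a\in F^*$. If $a\in nr(\LL_p)$ for all $p$, then $a\in nr(\LL)$.
\end{proposition}

\begin{pf}
Let $\mathcal G$ be $SL_1(V)^2$, acting by $x\mapsto gxh^{-1}$, or the Weil restriction of $SL_1(\B)$ to $F$, acting by $x\mapsto gx\tau(g)$. Over $\overline F$ this is the group $SL_n^2$, and it acts transitively on the variety $nr=a$ with stabilizer $SL_n$. A homogeneous space of a simply connected semisimple group with simply connected semisimple stabilizers satisfies the Hasse principle \cite{Bo}. So there is $x\in V$ with $nr(x)=a$.

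The first Galois cohomology of the stabilizer vanishes over each $p$-adic field \cite[Theorem 6.4]{PR}. Hence some $g_p\in\mathcal G(F\otimes\Q_p)$ moves $x$ into $\LL_p$, and we can take $g_p=1$ for almost all $p$. Since $\mathcal G(\C)$ is not compact, $\mathcal G(F)$ is dense in the finite adelic points \cite[Theorem 7.12]{PR}. If $g\in\mathcal G(F)$ is close to $(g_p)$, then $gx\in\LL$.
\end{pf}

\section{Local zeta integrals}
\label{local}

Fix a norm space $V$ and a prime ideal $P$ of $F$ of norm $q$ lying over $p$. Let $k$ be the completion, with valuation $v$, prime element $\pi$, and $|\pi|=1/q$. Let $\psi$ be an additive character of $k$ that is trivial on $\OO_k$ but not on $\pi^{-1}\OO_k$. On $V_P=V\otimes_Fk$ we use the Fourier transform and the self-dual measure belonging to $\psi(tr(xy))$. There are three cases.

{\it Case A.} $V$ has type I, or $P$ splits in $E$. Then $V_P$ is a central simple algebra with some local index $m_P$. We put $\eta=1$ and $\delta_P=q^{n^2(1-1/m_P)/2}$. We put $t_P=0$ if $m_P=1$, and $t_P=1$ otherwise.

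{\it Cases B and C.} $P$ is inert (B) or ramified (C) in $E$. Then $\B$ splits at $P$, and $V_P=h\mathcal H_n$, where $\mathcal H_n$ is the space of hermitian matrices over $E_P$ and $h\in\mathcal H_n$ is invertible. We let $\eta$ be the quadratic character of $E_P/k$, and we put $t_P=v(d(E/F))\le5$ and $\delta_P=q^{t_Pn(n-1)/4}$.

A {\it standard lattice} is a maximal order in Case A, and $h$ times the integral hermitian matrices otherwise. Put $j=0$ or $j=v(\det h)$, respectively. On a standard lattice $v(nr)\ge j$, and the discriminant of the trace form shows that its volume is $q^{-nj}/\delta_P$. In particular, $\delta_P\vol(M)$ is an integral power of $p$ for every compact open subgroup $M$ of $V_P$.

For a lattice $\LL\subset V$ we have
\begin{equation}\label{measure}
m(\LL)=(\sqrt d/2)^{n^2}\prod_p\vol(\LL_p)^{-1}.
\end{equation}
Indeed, for a free $\OO_F$-module with basis $(x_i)$ both sides equal $(\sqrt d/2)^{n^2}|\det(tr(x_ix_j))|$, and both sides scale with the index.

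Let $\chi$ be a character of $\OO_k^*$, extended by $\chi(\pi)=1$, and put $\omega=\chi|\cdot|^s$ and $X=q^{-s}$. For a locally constant function $\Phi$ of compact support define
\[Z(\Phi,\omega)=\int_{V_P}\Phi(x)\,\omega(nr(x))\,dx,\]
which converges for $\Re s\ge0$. We recall Tate's local factors. The factor $L(\omega)$ is $(1-\omega(\pi))^{-1}$ for unramified $\omega$, and $1$ otherwise. Further, $\gamma(\omega)=\varepsilon(\omega)L(\omega^{-1}|\cdot|)/L(\omega)$, where $\varepsilon(\omega)$ is a monomial in $X$ of absolute value $q^{f(1/2-\Re s)}$ and $f$ is the conductor exponent. Put
\[\omega_i=\omega\eta^{i-1}|\cdot|^i,\qquad D_\chi(X)=\prod_iL(\omega_i)^{-1}.\]
Here $i$ runs over $1,\dots,n$ in Cases B and C, and over the multiples of $m_P$ in that range in Case A.

\begin{proposition}\label{FE}
The function $D_\chi(X)Z(\Phi,\omega)$ is a Laurent polynomial in $X$. As rational functions,
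\begin{equation}\label{fe}
Z(\hat\Phi,\omega^{-1}\eta^{n-1}|\cdot|^{-n})=u\prod_{i=1}^n\gamma(\omega_i)\cdot Z(\Phi,\omega),
\end{equation}
where $|u|=1$ and $u$ does not depend on $\Phi$ or $s$.
\end{proposition}

\begin{pf}
Case A is the local theory of Godement and Jacquet \cite[\S\S3--4]{GJ} for the representation $\chi\circ nr$. The hermitian functional equation goes back to \cite{KS}. We include a proof in the form needed here. Replacing $x$ by $hx$ and the dual variable $y$ by $yh^{-1}$, we may assume that $h=1$. We argue by induction on $n$, starting from Tate's case $n=1$. Write
\[x=\begin{pmatrix}x'&b\\ b^*&t\end{pmatrix},\qquad y=\begin{pmatrix}y'&c\\ c^*&r\end{pmatrix}.\]
The functions supported where $r\ne0$ are spanned by the products
\begin{equation}\label{cell}
\phi_1(r)\,\phi_2(c)\,\phi_3(y'-cc^*/r)
\end{equation}
with $\phi_1$ supported in $k^*$. Their translates under $y\mapsto gyg^*$, $g\in GL_n(E_P)$, span all test functions that vanish at $0$.

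We have $\det y=r\det(y'-cc^*/r)$, so by induction $D_\chi Z(\Phi,\omega)$ is a Laurent polynomial when $\Phi(0)=0$. For general $\Phi$, apply this to $\Phi(x)-\Phi(gxg^*)$ with $\det g=\pi$. We find that $D_\chi Z(\Phi,\omega)$ is rational and that its poles in $X\in\C^*$ lie on the circle $\Re s=-n$.

Now let $\hat\Phi$ be the function \eqref{cell}, and let $\check{\ }$ denote the inverse Fourier transform. For invertible $x'$ put $t'=t-b^*x'^{-1}b$ and $w=b+x'c/r$. Then $\det x=t'\det x'$ and
\[\Phi(x)=\check\phi_3(x')\iint\phi_1(r)\phi_2(c)\,\psi(-rt'-rw^*x'^{-1}w)\,dr\,dc.\]
Integrate over $b$ with $x'$ and $t'$ fixed. By Weil's formula for Gauss integrals \cite{We}, the integral of $\psi(-rw^*x'^{-1}w)$ over a sufficiently large lattice equals $\lambda\,\eta(r^{n-1}\det x')|\det x'||r|^{1-n}$, where $\lambda$ is a constant of absolute value one. So for $\Re s\ge0$
\[Z(\Phi,\omega)=\lambda\Bigl(\int\phi_2\Bigr)\,Z\bigl((\phi_1\eta^{n-1}|\cdot|^{1-n})\check{\ },\omega\bigr)\,Z(\check\phi_3,\omega\eta|\cdot|).\]
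The equations in degrees $1$ and $n-1$ now give \eqref{fe} for this $\Phi$.

Both sides of \eqref{fe} transform in the same way under $GL_n(E_P)$. Hence their difference is a multiple of $\hat\Phi(0)$. For generic $s$ this functional transforms differently, so the difference is zero. Finally, the left side of \eqref{fe} converges absolutely when $\Re s=-n$, which excludes the poles on that circle.
\end{pf}

Write $G(X)=D_\chi(X)Z(\Phi,\omega)$. On the circle $X=q^nY$, $|Y|=1$, equation \eqref{fe} takes the form
\begin{equation}\label{circle}
G(q^nY)=u'\beta(\chi)\,Y^{c}A_\chi(1/Y)\int\hat\Phi(y)\,(\chi^{-1}\eta^{n-1})(nr(y))\,Y^{-v(nr(y))}\,dy.
\end{equation}
Here $|u'|=1$, $c\in\Z$, $\beta(\chi)>0$, and $A_\chi(X)$ is a product of factors $1\pm q^{-i}X$ with distinct $i\ge1$. Since $\sum q^{-i}\le1$, the coefficients of $A_\chi$ have absolute value at most one. For the trivial character we omit the subscript. With $1\le i\le n$, we have
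\begin{align*}
\text{A:}&\quad D(X)=A(X)=\prod_{m_P\mid i}(1-q^{-i}X),\\
\text{B:}&\quad D(X)=\prod_i(1+(-q)^{-i}X),\qquad A(X)=D((-1)^{n-1}X),\\
\text{C:}&\quad D(X)=\prod_{i\text{ odd}}(1-q^{-i}X),\qquad A(X)=\prod_{n-i\text{ even}}(1-q^{-i}X).
\end{align*}
In Case A the factors with $m_P\nmid i$ have cancelled by the identity $(1-q^{-i}/Y)/(1-q^iY)=-q^{-i}/Y$. They leave $\beta(1)=1/\delta_P$.

Let $f$ and $f'$ be the conductor exponents of $\chi$ and $\chi\eta$. In all other situations $\beta$ comes from the $\varepsilon$-factors alone and equals $q^{-fn(n+1)/4-f'n(n-1)/4}$. In Case C we have $\max(f,f')\ge t_P$, and $f'=f$ if $f>t_P$. Hence in all cases
\begin{equation}\label{beta}
\delta_P\beta(1)=1,\qquad\delta_P\beta(\chi)\le q^{-\max(f-t_P,0)\,n^2/2}.
\end{equation}

If $\Phi$ is the indicator function of a compact open subgroup, then $\hat\Phi$ is the uniform probability density on the dual subgroup. The integral in \eqref{circle} is then a Fourier series whose coefficients have absolute sum at most one, whatever the subgroup is. This observation underlies both of our bounds.

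\begin{lemma}\label{volume}
Let $M\subset V_P$ be a compact open subgroup on which $v(nr)\ge j$. Then $\vol(M)\le q^{-nj}/\delta_P$.
\end{lemma}

\begin{pf}
Take $\Phi=1_M$ and $\chi=1$, and put $z=q^{-n}$. Then $Q(Y)=\delta_PY^{-j}G(q^nY)$ is a polynomial, and
\[Q(z)=D(1)\,\delta_Pq^{nj}\vol(M).\]
The number $\delta_Pq^{nj}\vol(M)$ is a power of $p$, so it suffices to prove that $Q(z)<2D(1)$. By \eqref{circle}, on the unit circle
\[Q(Y)=A(1/Y)\sum_lc_lY^l,\qquad\sum_l|c_l|\le1.\]

In Case B this gives $|Q|\le|A|$ on the circle. The polynomial $A$ has no zeros in the closed unit disc, so $Q(z)\le A(z)$ by the maximum principle. The alternating products satisfy $A(z)<1.06$ and $D(1)>0.54$, and we are done.

In Cases A and C write $A(X)=\sum a_iX^i$ and $Q(Y)=\sum Q_rY^r$. From $Q(z)=Q(1)-\sum_{r\ge1}Q_r(1-z^r)$ we get
\[Q(z)=\sum_lc_l\,(A(1)-b_l),\qquad b_l=\sum_{0\le i<l}a_i(1-z^{l-i}).\]
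The terms of $b_l$ alternate in sign and do not increase in absolute value, so $0\le b_l\le1$.

In Case A we have $u'=1$, as one sees from a maximal order, for which $G$ is a positive constant. Hence $c_l\ge0$ and $Q(z)\le A(1)=D(1)$.

In Case C we get $Q(z)\le\max(A(1),1-A(1))$. This is at most $3/4$ for $q=2$, when $D(1)>0.41$. It is at most $1$ for $q\ge3$, when $D(1)>1/2$.
\end{pf}

\section{Discriminant bound}
\label{DB}

For a norm space $V$ define $\kappa(V)$ by
\[\kappa(V)^{n(n-1)/2}=\prod_P\delta_P.\]
If $V$ has type I, this product is the square root of the norm of its discriminant. So $\kappa(V)\ge\Nm(P_1P_2)$ by the Main Theorem of \cite{HLRV}.

If $V$ has type II, then $\B$ ramifies only over primes that split in $E$. The local indices $m_P$ have least common multiple $n$, so $\sum(1-1/m_P)\ge1-1/n$. Hence
\begin{equation}\label{typeII}
\kappa(V)\ge\Nm(P)\sqrt{\Nm(d(E/F))}\qquad\text{for some $P$ that splits in $E$.}
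\end{equation}
Conversely, let $E$ and a split prime $P$ be given. Take the algebra $\B$ with Hasse invariants $1/n$ and $-1/n$ at the two primes over $P$. Its corestriction to $F$ is trivial, so it has an involution of the second kind \cite[Theorem 3.1]{KMRT}, and equality holds in \eqref{typeII}. Thus a single ramified prime of $F$ is enough for type II, whereas type I needs two.

It follows that the least value of $\kappa(V)$ over $F$ is, for every $n$,
\[\kappa_F=\min\Bigl\{\Nm(P_1P_2),\ \min_{E,P}\Nm(P)\sqrt{\Nm(d(E/F))}\Bigr\}.\]
Here $E$ runs over the quadratic extensions of $F$, and $P$ over the primes that split in $E$.

\begin{thm}[Discriminant bound]\label{integral}
Let $n\ge2$, and let $\LL\subset\M_n(\C)$ be a lattice whose nonzero elements have determinants in $\OO_F\setminus\{0\}$. Then
\[m(\LL)\ge(\sqrt d/2)^{n^2}\kappa_F^{\,n(n-1)/2}.\]
If the class number of $F$ is odd, some such lattice attains the bound.
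\end{thm}

\begin{pf}
Choose $0\ne X_0\in\LL$. By Theorem~\ref{rigid}, $\LL'=X_0^{-1}\LL$ spans a norm space $V$ over some field $F'$. The $n$th powers of the elements of $F'$ are determinants of elements of $V$ and hence lie in $F$. So $F'=F$.

The values of $nr$ on $\LL'$ lie in the ideal $\mathfrak n=(\det X_0)^{-1}\OO_F$. The group $\LL'_p$ is contained in the product of its projections to the spaces $V_P$, $P\mid p$. Applying Lemma~\ref{volume} to these projections and using \eqref{measure}, we get
\begin{equation}\label{ideal}
m(\LL')\ge(\sqrt d/2)^{n^2}\kappa(V)^{n(n-1)/2}\Nm(\mathfrak n)^n.
\end{equation}
Since $m(\LL')=m(\LL)\Nm(\mathfrak n)^n$, the bound follows.

For the last claim, choose $V$ with $\kappa(V)=\kappa_F$. In type I take a maximal order. In type II take an $\OO_F$-lattice $\LL'$ that is standard at every prime. It satisfies \eqref{ideal} with equality for some ideal $\mathfrak n$ containing its reduced norms. Replace its completion $M$ at a prime $P$ by $bM\tau(b)$ with $nr(b)=\pi^{\pm1}$. This preserves equality and multiplies $\mathfrak n$ by $P^{\pm2}$. Every ideal class is a square, so we can make $\mathfrak n$ principal. Rescaling the lattice then makes $\mathfrak n=\OO_F$.
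\end{pf}

\begin{lemma}\label{fields}
We have $\kappa_F=12$, $10$, and $4$ for $d=3$, $4$, and $7$, respectively. Every norm space satisfies $d\kappa(V)\ge36$, except for the division algebras over $\Q(\sqrt{-7})$ that ramify exactly at the two primes over $2$. These have $\kappa(V)=4$.
\end{lemma}

\begin{pf}
Consider type I. The number $\Nm(P_1P_2)$ equals $12,10,4,6$ for $d=3,4,7,8$, and it is always at least $4$. So only $d=7$ needs attention. There, any other pair of ramified primes gives $\kappa(V)\ge14$. Three or more ramified primes give $\kappa(V)\ge\sqrt{2\cdot2\cdot7}>36/7$.

Consider type II. Write $\mathfrak d=d(E/F)$, and let $q=\Nm(P)$ as in \eqref{typeII}. For $d\ge18$ there is nothing to prove. For $d=15$ the only problem would be $q=2$ with $E/F$ unramified. But the primes over $2$ are not principal, so they are inert in the Hilbert class field.

The remaining fields have class number one. The extension $E$ then corresponds to a nontrivial quadratic character of $(\OO_F/\mathfrak d)^*$. This character is trivial on the units of $\OO_F$ and on a generator of $P$. In particular the units do not generate the group, which forces $\Nm(\mathfrak d)\ge13,9,7,4,4$ for $d=3,4,7,8,11$. This settles $d=7$ and $d=11$.

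If $d=8$ and $q=2$, then $\mathfrak d$ is odd and $\Nm(\mathfrak d)\ge9$. So $\kappa(V)\ge6$ whenever $d=8$.

If $d=4$, then $\kappa(V)<10$ would require $q=2$ and $\Nm(\mathfrak d)\in\{9,13,17\}$. However, $i$ is a nonsquare modulo the primes of norm $13$, and $1+i$ is a nonsquare modulo those of norms $9$ and $17$.

If $d=3$, then $\kappa(V)<12$ would require $q=3$ and $\Nm(\mathfrak d)=13$. However, $\sqrt{-3}\equiv\pm6$ is a nonsquare modulo such a prime.
\end{pf}

\begin{corollary}\label{allfields}
Let $n\ge2$, and let $\LL$ be a lattice with no nonzero singular element.

(i) If its determinants lie in $\Z[i]$, then $m(\LL)\ge10^{n(n-1)/2}$.

(ii) If they are Eisenstein integers, then $m(\LL)\ge3^{n^2}12^{-n/2}$.

(iii) If they are integers of any one imaginary quadratic field, then $m(\LL)\ge3^{n^2}12^{-n/2}$ for $n\le4$, and $m(\LL)\ge7^{n^2/2}2^{-n}$ for $n\ge5$.

All of these bounds are attained by maximal orders.
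\end{corollary}

\begin{pf}
The bound of Theorem~\ref{integral} equals $2^{-n^2}d^{n/2}(d\kappa_F)^{n(n-1)/2}$. By Lemma~\ref{fields} it is smallest for $d=3$ or $d=7$. The latter wins when $(9/7)^n>3$, that is, when $n\ge5$.
\end{pf}

In particular, the Golden+ lattice of \cite{HLRV} is densest among all $2\times2$ lattices with nonzero Gaussian integer determinants. Over other fields, orders need not be optimal.

\begin{exam}
Let $F=\Q(\sqrt{-11})$ and $\theta=(1+\sqrt{-11})/2$. Here $\Nm(P_1P_2)=9$. The ideal $(1+\theta)$ has norm $5$, and its ray class group $\mathbf F_5^*/\{\pm1\}$ defines a quadratic extension $E$ with discriminant $(1+\theta)$. The prime $(\theta)$ has norm $3$, and it splits in $E$ because $\theta\equiv-1$ modulo $1+\theta$. Hence $\kappa_F\le3\sqrt5$. For every $n\ge2$ we obtain an $\OO_F$-lattice with $\mu\ge1$ that breaks \eqref{old} by the factor $(3/\sqrt5)^{n(n-1)/2}$.
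\end{exam}

\section{The densest lattices}
\label{densest}

The determinants of a general lattice may miss the small elements of the ideal that they generate. The minimum determinant is then larger than \eqref{ideal} suggests. We show that for large $n$ this always costs more in density than it gains.

\begin{thm}[Main Theorem]\label{main}
Let $n\ge100$. Every lattice $\LL\subset\M_n(\C)$ satisfies
\[m(\LL)\ge\frac{7^{n^2/2}}{2^n}\,\mu(\LL)^n.\]
Equality holds for the maximal orders of the division algebras of index $n$ over $\Q(\sqrt{-7})$ that ramify exactly at the two primes over $2$. Every lattice that attains equality lies in such an algebra, after multiplication by an invertible matrix.
\end{thm}

By Theorem~\ref{rigid} we may assume that $1\in\LL\subset V$ for a norm space $V$. Throughout this section $n\ge100$.

\subsection{The determinants at a rational prime}

Fix $p$. The one or two primes $P\mid p$ have a common norm $q$. We treat them together, because $\LL_p$ need not split into a product. Thus the valuation $v(a)$ of $a\in(F\otimes\Q_p)^*$ is a vector $l=(l_P)$, and $|l|$ denotes the sum of its entries. Likewise $\chi=(\chi_P)$ and $X=(X_P)$, while $D_\chi$, $A_\chi$, $\beta(\chi)$, and $\delta_p$ denote the products over $P\mid p$. Put
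\[z_l(\chi)=\int_{x\in\LL_p,\ v(nr(x))=l}\chi(nr(x))\,dx,\qquad D_\chi(X)\sum_lz_l(\chi)X^l=\sum_lg_l(\chi)X^l.\]

The indicator function of $\LL_p$ is a finite sum of products of test functions on the spaces $V_P$. So Proposition~\ref{FE} and \eqref{circle} apply in all the variables at once. They give
\begin{equation}\label{coeff}
q^{n|l|}|g_l(\chi)|\le\beta(\chi),\qquad\sum_lq^{n|l|}|g_l(\chi)|\le\beta(\chi)\|A_\chi\|,
\end{equation}
where $\|A_\chi\|$ is the sum of the absolute values of the coefficients.

Let $J$ be the least value of $|v(nr(x))|$ on $\LL_p$. Then $g_l(\chi)=0$ for $|l|<J$, and $g_l(\chi)=z_l(\chi)$ for $|l|=J$. Define the {\it excess}
\[e_p=\frac{q^{-nJ}}{\delta_p\vol(\LL_p)},\]
which is an integral power of $p$. Evaluating at $X=1$ and using \eqref{beta} and \eqref{coeff}, we get
\begin{equation}\label{excess}
e_p\ge\frac{D(1)}{\|A\|}\ge\prod_{P\mid p}\prod_{i\ge1}\frac{1-q^{-i}}{1+q^{-i}}.
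\end{equation}
The inner product exceeds $0.12$, $0.35$, and $0.6$ for $q\ge2$, $3$, and $5$, respectively. Hence $e_2\ge1/64$, $e_3\ge1/3$, and $e_p\ge1$ for $p\ge5$.

\begin{lemma}\label{prob}
There is a vector $j$ with $|j|=J$ and $z_j(1)\ge\vartheta\vol(\LL_p)$, where $\vartheta=p^{-2n/(p-1)}/(2n+1)$.
\end{lemma}

\begin{pf}
In $\Z_p$-coordinates on $\LL_p$, the function $\varphi=q^{-J}N_{F/\Q}(nr(x))$ is a polynomial of degree $2n$. Its values lie in $\Z_p$, and at least one of them is a unit. So $\varphi$ is a $\Z_p$-linear combination of products of binomial coefficients of total degree at most $2n$.

By Lucas' theorem, $\varphi\bmod p$ is a nonzero polynomial in the $p$-adic digits of the coordinates. It has total degree at most $2n$ and degree less than $p$ in each digit. If its lexicographically leading monomial has exponents $r_i$, then it is nonzero on a proportion at least
\[\prod_i(1-r_i/p)\ge p^{-2n/(p-1)}\]
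of the points. These are the points with $|v(nr(x))|=J$.

It remains to see that at most $2n+1$ vectors $j$ with $|j|=J$ occur. We may assume that $p$ splits, so that $p^J\varphi$ is the product of the two components of $nr$. Let $c_1,c_2$ be the least valuations of the coefficients of these components. The polynomial $(2n)!\,\varphi$ has integral coefficients, so Gauss' lemma gives $c_1+c_2\ge J-2n$. Every vector that occurs satisfies $j\ge(c_1,c_2)$, and the count follows.
\end{pf}

Fix such a $j$. Let $U_s$ be the group of units of $\OO_F\otimes\Z_p$ that are congruent to $1$ modulo $\prod_{P\mid p}P^{t_P+s}$. We call $p$ {\it regular} if $t_P=0$ for all $P\mid p$. We call $p$ {\it full} if it is regular, $p\ge7$, and $nr(\LL_p)$ contains every element of valuation $\ge j$.

\begin{lemma}\label{values}
(a) There is an integer $s=s_p\ge0$ such that $nr(\LL_p)$ contains a coset of $U_s$ consisting of elements of valuation $j$, and such that $e_p^{1/n}\ge2^{29}q^{2s}$ if $s\ge1$.

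(b) If $p\ge7$ is regular but not full, then $e_p^{1/n}\ge3.2$ for $p=7$, and $e_p^{1/n}\ge4$ for $p\ge11$.
\end{lemma}

\begin{pf}
The numbers $z_l(\chi)$ are the Fourier coefficients of a measure on the unit group, namely the distribution of the unit parts of the values of valuation $l$. Suppose that
\begin{equation}\label{test}
z_l(1)>\sum_{\chi\text{ nontrivial on }U_s}|z_l(\chi)|.
\end{equation}
The part of the Fourier series that is trivial on $U_s$ has mean $z_l(1)$. So the measure has a positive continuous density on some coset of $U_s$. As $nr(\LL_p)$ is closed, it contains the corresponding coset of valuation $l$.

(a) Put $\epsilon=\delta_pq^{nJ}z_j(1)$, so that $e_p\ge\vartheta/\epsilon$ by Lemma~\ref{prob}. Since $t_P\le5$, at most $q^{2i+10}$ characters have $\max_P(f_P-t_P)=i$. By \eqref{beta},
\begin{equation}\label{tail}
\sum_{\chi\text{ nontrivial on }U_s}\delta_p\beta(\chi)\le\sum_{i>s}q^{2i+10-in^2/2}\le q^{-(s+1)n^2/3}.
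\end{equation}
Let $s\ge0$ be least with $\epsilon>q^{-(s+1)n^2/3}$. Then \eqref{coeff} and \eqref{tail} give \eqref{test} for $l=j$. If $s\ge1$, then $\epsilon\le q^{-sn^2/3}$. Since $\vartheta^{1/n}>1/4.3$, we get $e_p^{1/n}\ge q^{sn/3}/4.3\ge2^{29}q^{2s}$.

(b) Here $\delta_p=1$. We show that $p$ is full if $\epsilon\ge q^{2-n}$. Write $1/D_\chi(X)=\sum_{i\ge0}h_i(\chi)q^{-|i|}X^i$.

In one variable, the numbers $h_i(1)$ are the partial sums of the coefficients of a series $\prod_{r=1}^{n-1}(1\pm q^{-r}Y)^{-1}$. They lie in $[0.8,1.2]$ because $q\ge7$. For a ramified $\chi_P$ the corresponding factor of $D_\chi$ is $1$. So in one or two variables we have $h_i(1)\ge0.64$, $|h_i(\chi)|\le1.44$, and also $\|A_\chi\|\le1.44$. Now
\[q^{(n-1)J+|l|}z_l(\chi)=\sum_{r\le l}h_{l-r}(\chi)\,q^{n|r|}g_r(\chi)\,q^{-(n-1)(|r|-J)}.\]
Let $l\ge j$. For $\chi=1$ the terms with $|r|=J$ are nonnegative, and the term $r=j$ is at least $0.64\epsilon$. By \eqref{coeff} the other terms contribute at most $2.1q^{1-n}$ in absolute value. The total is thus at least $q^{2-n}/3$.

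For $\chi\ne1$ the absolute values of the totals sum to at most $2.1q^{-n^2/3}$, by \eqref{coeff} and \eqref{tail}. So \eqref{test} holds with $s=0$ for every $l\ge j$, and $p$ is full.

If $p$ is not full, then $e_p\ge\vartheta q^{n-2}$. Hence $e_p^{1/n}\ge p^{0.98-2/(p-1)}/1.06$, which gives the stated values.
\end{pf}

\subsection{Small elements with prescribed residues}

The test function in the next proof is of the kind used by Cohn and Elkies \cite{CE}.

\begin{lemma}\label{sieve}
Let $\mathfrak a$ be a fractional ideal of $F$, and let $\Sigma$ be a finite set of primes. Let $b\in F$ satisfy $v_P(b)>v_P(\mathfrak a)$ for $P\in\Sigma$. Then some $a\in b+\mathfrak a$ has $v_P(a)=v_P(\mathfrak a)$ for all $P\in\Sigma$, and
\[|a|^2<T:=0.82\cdot2^{|\Sigma|}\,d\Nm(\mathfrak a).\]
\end{lemma}

\begin{pf}
Let $\phi(z)=(1-|z|^2/T)e^{-2|z|^2/T}$. It suffices to show that the sum of $\phi$ over the elements $a\in b+\mathfrak a$ with the required valuations is positive. The Fourier transform of $\phi$ is a positive multiple of $g(\xi)=(1+y)e^{-y}$, where $y=\pi^2T|\xi|^2/2$.

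Let $\mathfrak c^\vee$ be the Euclidean dual of an ideal $\mathfrak c$. Its nonzero vectors have squared length at least $4/(d\Nm\mathfrak c)$. By packing discs, at most $2td\Nm\mathfrak c$ of them satisfy $|\xi|^2\le t$. Partial summation gives
\[\sum_{0\ne\xi\in\mathfrak c^\vee}g(\xi)\le\frac{8d\Nm\mathfrak c}{\pi^2T}.\]

Apply inclusion--exclusion over the divisors $\mathfrak b$ of $\prod_{P\in\Sigma}P$, and then Poisson summation to each lattice $\mathfrak{ab}$. Our sum becomes a positive multiple of $1+\sum_{\xi\ne0}\alpha_\xi g(\xi)$. Here $|\alpha_\xi|=\prod_{P\mid\mathfrak b}(\Nm P-1)^{-1}$ for the least divisor $\mathfrak b$ with $\xi\in(\mathfrak{ab})^\vee$. Equivalently,
\[|\alpha_\xi|=\sum_{\mathfrak b:\ \xi\in(\mathfrak{ab})^\vee}c_{\mathfrak b},\qquad c_{\mathfrak b}=\prod_{P\mid\mathfrak b}\frac1{\Nm P-1}\prod_{P\in\Sigma,\ P\nmid\mathfrak b}\frac{\Nm P-2}{\Nm P-1}.\]
Since $\sum c_{\mathfrak b}\Nm\mathfrak b=2^{|\Sigma|}$, the terms with $\xi\ne0$ contribute at most $8/(0.82\pi^2)<1$.
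\end{pf}

\subsection{Proof of the Main Theorem}

Write $\kappa=\kappa(V)$ and $\Delta=7^{n^2/2}2^{-n}$. For almost all $p$ we have $j=0$ and $e_p=1$. By Lemma~\ref{values}(b), almost all $p$ are therefore full. Let $\mathfrak j=\prod_PP^{j_P}$. By \eqref{measure},
\begin{equation}\label{mL}
m(\LL)=(\sqrt d/2)^{n^2}\kappa^{n(n-1)/2}\Nm(\mathfrak j)^n\prod_pe_p.
\end{equation}

We now look for a small determinant. Consider the primes $P$ that lie over a prime $p$ that is not full. If $t_P+s_p>0$, we impose the congruence from Lemma~\ref{values}(a), which has modulus $P^{j_P+t_P+s_p}$. If $t_P+s_p=0$, we put $P$ into $\Sigma$. By the Chinese remainder theorem these conditions, together with $v_P(a)\ge j_P$ at the remaining primes, have the form required in Lemma~\ref{sieve}. The element $a$ given by that lemma is nonzero, since its valuations over $2$ are prescribed. It lies in $nr(\LL_p)$ for every $p$, so it is a determinant by Proposition~\ref{hasse}. Thus
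\[\mu(\LL)\le0.82\,d\Nm(\mathfrak j)\prod_{p\text{ not full}}w_p,\qquad w_p=\prod_{P\mid p}\max(2,q^{t_P+s_p}).\]

Put $\ell_p=\prod_{P\mid p}\max(2,q^{t_P})$ if $p\le5$ or $p$ is not regular. For the remaining primes put $\ell_7=1.25$ and $\ell_p=1$ for $p\ge11$. If $p$ is not full, Lemma~\ref{values} gives
\[w_p\le\ell_p\max(1,e_p^{1/n}),\]
with an extra factor $2^{-29}$ on the right when $s_p\ge1$. The bounds following \eqref{excess} give $\prod_p\max(1,e_p^{1/n})\le1.06\prod_pe_p^{1/n}$.

Next we bound $\prod\ell_p$. There are at most six primes over $2$, $3$, and $5$. Also $2<11^{0.3}$ and $2<1.25\cdot7^{0.3}$. Since $\kappa\ge\prod_P\Nm(P)^{t_P/2}$, we get
\[\prod_p\ell_p\le2^6\cdot1.25\prod_P\Nm(P)^{1.3t_P}\le80\kappa^{2.6}.\]
So $\mu(\LL)\le70\,d\kappa^{2.6}\Nm(\mathfrak j)\prod e_p^{1/n}$. Together with \eqref{mL} this yields
\begin{equation}\label{final}
\left(\frac{m(\LL)}{\Delta\,\mu(\LL)^n}\right)^{1/n}\ge\frac{(d\kappa/28)^{n/2}}{35\,d\,\kappa^{3.1}},
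\end{equation}
with an extra factor $2^{29}$ on the right if some prime that is not full has $s_p\ge1$.

Suppose that $x=d\kappa\ge36$. Since $d\ge3$, the right side of \eqref{final} is at least $3^{2.1}(x/28)^{50}/(35x^{3.1})$. This expression increases with $x$. At $x=36$ it equals
\[\frac{(9/7)^{50}}{35\cdot3\cdot12^{3.1}}>\frac{2.8\cdot10^5}{2.4\cdot10^5}>1.\]
So the inequality of the theorem holds and is strict.

By Lemma~\ref{fields}, it remains to treat the division algebras over $\Q(\sqrt{-7})$ with $\kappa=4$. The right side of \eqref{final} then exceeds $1/20000$. If some prime that is not full has $s_p\ge1$, the extra factor $2^{29}$ finishes the proof.

Otherwise $nr(\LL_p)$ contains all elements of valuation $j$, for every $p$. Indeed, $U_0$ is the whole unit group, because $t_P=0$ for odd $P$, while $t_P=1$ and $q=2$ over $2$. The field has class number one. By Proposition~\ref{hasse} a generator of $\mathfrak j$ is a determinant, so $\mu(\LL)\le\Nm(\mathfrak j)$.

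Moreover, all $e_p$ are now at least one. For $p=3$ this follows from \eqref{excess}, because $3$ is inert and so $e_3>0.6$. For $p=2$ we have
\[\frac{D(1)}{\|A\|}=\left(\frac{1-2^{-n}}{1+2^{-n}}\right)^2>\frac12.\]
Therefore \eqref{mL} gives $m(\LL)\ge\Delta\Nm(\mathfrak j)^n\ge\Delta\,\mu(\LL)^n$. A maximal order of such an algebra has $\mu=1$ and $m=\Delta$. This proves Theorem~\ref{main}. \hfill$\blacksquare$

\section{Concluding remarks and suggestions for further work}
\label{conclusion}

Over a fixed field, a lattice that does not come from a division algebra can break the discriminant bound. With integral determinants this never happens over $\Q(i)$ or $\Q(\sqrt{-3})$. For $n\ge100$, no lattice of any kind is denser than the best maximal order over $\Q(\sqrt{-7})$.

We expect that the values in Corollary~\ref{allfields}(iii) are optimal among all lattices with $\mu=1$, for every $n\ge2$. We have not proved this for $n<100$. By Theorem~\ref{rigid} and \eqref{ideal}, a counterexample would have to lie in a norm space and have no determinant that generates the ideal spanned by all its determinants.

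The threshold $100$ results from crude estimates at the small primes and at the primes that are not regular, and it can probably be lowered considerably. The case $n=2$, where the expected value is $27/4$, seems to need a further idea. There the decay in \eqref{beta} is too slow for the argument of Lemma~\ref{values}. It would also be interesting to know whether the hermitian lattices, which need only one small prime, are useful in multiblock coding.

\end{document}
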